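# Anyonic Extensions of the 3D Poincaré Algebra which Close on the Translations, and their Unitary Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three-dimensional fractional supersymmetry of order $F$, only some of the $F$-fold brackets of the supercharges can be expressed through the momentum. The known remedies add infinitely many bosonic generators. We construct anyonic extensions in which every bracket closes on the three translations, and determine all irreducible Lorentz representations of fractional spin for which this is possible. The supercharges can be chosen in a unitary representation for every $F\ge3$. The closed algebras have irreducible unitary representations of any positive mass and any lowest helicity, in which each helicity has finite multiplicity. Finite multiplets are shown to be impossible. Massless representations, and an analogue in every dimension, are also obtained.

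&nbsp;

The theorems of Coleman and Mandula [1] and of Haag, Łopuszański and Sohnius [2] leave supersymmetry as the only non-trivial way of enlarging the Poincaré symmetry of a scattering theory. They concern charges which close under commutators or anticommutators. It is therefore natural to ask what can be built with a product of higher order. In one and two dimensions this leads to fractional supersymmetry (FSUSY), where a translation is the $F$-th power of a supercharge [3].

In $1+2$ dimensions the spin of a particle can be any real number [4]. Rausch de Traubenberg and Slupinski [5] used this freedom to define an FSUSY whose charges lie in a lowest weight representation of spin $-1/F$ and its conjugate. They found massive unitary multiplets of $F$ anyons. Ordinary supersymmetry also acts on anyons [6], but its charges only shift the spin by half-integers.

The algebra of [5] does not close. As its authors observed, the brackets which give the momentum cannot be extended covariantly to arbitrary $F$-tuples of charges. They later introduced Lie algebras of order $F$, and obtained closure by replacing the translations with an infinite-dimensional representation, possibly enlarging the Lorentz algebra to the Witt algebra as well [7]. The passage from infinitely many charges to finitely many translations is identified in [8] as the main difficulty of the construction. Lie algebras of order $F$ whose bosonic part is exactly the Poincaré algebra are known [9], but their charges are finite in number and so cannot have fractional spin. To our knowledge, no closed extension of the Poincaré algebra itself by anyonic charges has been given.

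In this letter we construct such extensions and their representations. The terms used below are defined in the next paragraphs.

**(A)** *An irreducible Lorentz module with helicities in $\mathbb Z+\epsilon$, $2\epsilon\notin\mathbb Z$, carries a closed extension of order $F$ if and only if $F\epsilon\in\mathbb Z$ and the module has neither a lowest nor a highest weight. The bracket can then be chosen tempered.*

**(B)** *Each of these tempered extensions has, for every $m>0$ and every real $\lambda$, an irreducible unitary representation of mass $m$ and positive energy with helicities in $\{\lambda,\lambda+\frac1F,\lambda+\frac2F,\dots\}$. The helicity $\lambda$ occurs once, and all multiplicities are finite.*

**(C)** *No closed extension by charges of fractional spin has a finite multiplet of non-zero momentum.*

The construction which proves (B) contains the multiplets of [5] as a special case. We finish by extending it to massless states and to higher dimensions.

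&nbsp;

We write the Poincaré algebra in a helicity basis:

$$
\begin{aligned}
&[J_0,J_\pm]=\pm J_\pm,\qquad [J_+,J_-]=-2J_0,\qquad [P_n,P_{n'}]=0,\\
&[J_0,P_n]=nP_n,\qquad [J_\pm,P_n]=(n\mp1)P_{n\pm1}.
\end{aligned}\tag{1}
$$

Here $n=0,\pm1$, and $P_n=0$ for $|n|>1$. We have $J_+^\dagger=J_-$, $P_n^\dagger=P_{-n}$ and $P^2=P_0^2-P_1P_{-1}$. A general translation is written $P(\xi)=\sum\xi_nP_n$.

Let $Q(f)$ be charges which commute with the translations and depend linearly on a vector $f$ of a Lorentz module $V$. By a *closed extension of order $F$* we mean a non-zero symmetric $F$-linear bracket, defined on all the charges, with values in the Poincaré algebra and obeying the Leibniz rule. The Leibniz rule with $P$ excludes the Lorentz generators from its values [5]. Thus

$$
\{Q(f_1),\dots,Q(f_F)\}=P\big(B(f_1,\dots,f_F)\big),\qquad
JB(f_1,\dots,f_F)=\sum_{j}B(f_1,\dots,Jf_j,\dots,f_F)\tag{2}
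$$

for every Lorentz generator $J$. The remaining Jacobi identity of [5, 7] is a sum of commutators of a charge with a bracket, and holds because $[P,Q]=0$. Adding the conjugate charges, with the conjugate bracket, gives a Lie algebra of order $F$ with adjoint in the sense of [7]. As in [5, 7], no relation is imposed between the charges and their conjugates.

In a representation the bracket is the symmetrized product, normalized by $1/F!$. By polarization, this amounts to

$$
Q(f)^F=P\big(B(f,\dots,f)\big)\qquad\text{for all } f.\tag{3}
$$

The representation is *unitary* if three conditions hold. The Poincaré group acts unitarily. The conjugate charges are the adjoints of the $Q(f)$ on a common invariant dense domain. Finally, there is a unitary grading operator $\Gamma$, commuting with the Poincaré group, such that $\Gamma^F=1$ and $\Gamma Q\Gamma^{-1}=qQ$, where $q=e^{2\pi i/F}$.

Now let $V$ be irreducible, with $J_0$ diagonalizable and with helicities in $\mathbb Z+\epsilon$, where $\epsilon$ is real and $2\epsilon\notin\mathbb Z$. These modules are classified [10]. They are infinite-dimensional, and each helicity occurs at most once. Either $V$ has a lowest weight, or it has a highest weight, or it is one of the modules $\mathcal C(h,\epsilon)$ given by

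$$
[J_0,Q_r]=rQ_r,\qquad [J_\pm,Q_r]=(r\pm h)\,Q_{r\pm1},\qquad r\in\mathbb Z+\epsilon,\tag{4}
$$

with $h\in\mathbb C$ and $h\pm\epsilon\notin\mathbb Z$. An invariant hermitian form on $\mathcal C(h,\epsilon)$ must satisfy $(r+\bar h)\|Q_{r+1}\|^2=(r+1-h)\|Q_r\|^2$. Hence the module is unitary exactly when

$$
\frac{r+1-h}{r+\bar h}>0\qquad\text{for all } r\in\mathbb Z+\epsilon .\tag{5}
$$

This holds in particular for the principal series, $\operatorname{Re}h=\frac12$.

We first show that the conditions in (A) are necessary. A non-zero bracket has integer helicity, so $F\epsilon\in\mathbb Z$. In particular $F\geq3$. Suppose next that $V$ has a lowest weight. After rescaling the basis, $V=\mathbb C[x]$ with $J_-=d/dx$. On $V^{\otimes F}=\mathbb C[x_1,\dots,x_F]$ the generator $J_-$ is $\partial_1+\dots+\partial_F$, which is surjective. By (2), $J_-$ is then surjective on the image of $B$. But $J_-^3$ vanishes on the translations, so $B=0$. Highest weight modules are excluded in the same way, using $J_+$. The obstruction found in [5] for spin $-1/F$ therefore affects every module bounded on one side.

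We turn to $\mathcal C(h,\epsilon)$ with $F\epsilon\in\mathbb Z$. The Leibniz rule with $J_0$ gives

$$
\{Q_{r_1},\dots,Q_{r_F}\}=c(r_1,\dots,r_F)\,P_s,\qquad s=r_1+\dots+r_F,\tag{6}
$$

where $c$ is symmetric and is set to zero for $|s|>1$. The rule with $J_\pm$ becomes

$$
\sum_{j=1}^F(r_j\pm h)\,c(r_1,\dots,r_j\pm1,\dots,r_F)=(s\mp1)\,c(r_1,\dots,r_F).\tag{7}
$$

We call the bracket *tempered* if $c$ is polynomially bounded.

For $h=2/F$ there is a very simple solution. If $c=c_s$ depends only on $s$, then (7) reads $(s\pm2)c_{s\pm1}=(s\mp1)c_s$. This is solved by $c_0=2$, $c_{\pm1}=-1$. Taking $\epsilon=-1/F$, so that the helicities are congruent to those of [5], we obtain

$$
\boxed{\;
\begin{aligned}
&[J_0,Q_r]=rQ_r,\qquad [J_\pm,Q_r]=\Big(r\pm\frac2F\Big)Q_{r\pm1},\qquad r\in\mathbb Z-\frac1F,\\[2pt]
&\{Q_{r_1},\dots,Q_{r_F}\}=
\begin{cases}
2P_0&\text{if } r_1+\dots+r_F=0,\\
-P_{\pm1}&\text{if } r_1+\dots+r_F=\pm1,\\
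0&\text{otherwise.}
\end{cases}
\end{aligned}\;}\tag{8}
$$

For $F\ge4$ the module in (8) is irreducible. It is also unitary: for $r=n-1/F$ the ratio (5) equals $(n+1-3/F)/(n+1/F)$, which is positive for all integers $n$. For $F=3$, (8) is still a closed extension, but its module is reducible.

The bracket in (8) is built from the multiplication of densities, an idea taken from [7]. There the charges have $h=-1/F$, and the vector representation is a submodule of the space of products. Here $h=2/F$ and it is a quotient, which is what closure requires.

To treat all values of $h$, we associate with $Q(f)=\sum f_rQ_r$ the function $f(\theta)=\sum f_re^{ir\theta}$. It satisfies $f(\theta+2\pi)=e^{2\pi i\epsilon}f(\theta)$. The generators $J_0,J_\pm$ act on it as $e^{in\theta}(-i\partial_\theta+nh)$, with $n=0,\pm1$.

Let $G$ be the universal cover of the Lorentz group. On smooth $f$ this action integrates to an action $f\mapsto gf$ of $G$, by the operators $f\mapsto(\phi')^h\,f\circ\phi$, where $\phi$ is a Möbius transformation of the circle lifted to the real line. The translations correspond in the same way to the functions $\xi=\sum\xi_ne^{in\theta}$, with $h=-1$. A tempered bracket extends continuously to smooth functions, and integrating (2) along one-parameter subgroups shows that it is $G$-equivariant.

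We shall use the identity

$$
\sin\frac{\phi(a)-\phi(b)}2=\sqrt{\phi'(a)\phi'(b)}\;\sin\frac{a-b}2 .\tag{9}
$$

For $a<b<a+2\pi$, put

$$
\xi_{ab}(\theta)=\frac{\sin\frac{\theta-a}2\,\sin\frac{\theta-b}2}{\sin\frac{b-a}2}.\tag{10}
$$

This is a combination of $1$ and $e^{\pm i\theta}$, so it defines a translation. By (9), $\xi_{\phi(a)\phi(b)}\circ\phi=\phi'\,\xi_{ab}$. For $\operatorname{Re}h>2$ we define

$$
B_h(f_1,\dots,f_F)=\operatorname{Sym}\int\xi_{\theta_1\theta_2}\prod_{j=1}^F f_j(\theta_j)\Big(\sin\frac{\theta_{j+1}-\theta_j}2\Big)^{h-1}d\theta_j .\tag{11}
$$

The domain is $0\le\theta_1<2\pi$, $\theta_1<\dots<\theta_F<\theta_{F+1}=\theta_1+2\pi$, and Sym averages over the permutations of the $f_j$. Integrals of this kind, and their analytic continuation, are the standard source of invariant trilinear forms [11].

The integrand of (11) is bounded. Since $F\epsilon\in\mathbb Z$, it is unchanged when all the $\theta_j$ are shifted by $2\pi$, so $\theta_1$ may run over any period. The change of variables $\theta_j\to\phi(\theta_j)$, together with (9), then shows that $B_h$ is equivariant. Its structure constants $c_h$ therefore solve (7).

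We must check that the symmetrization does not give zero. Choose $0<a_1<\dots<a_F<2\pi$, set $a_{F+1}=a_1+2\pi$, and let $f_j$ tend to the quasi-periodic delta function at $a_j$. Only the cyclic permutations contribute, and (11) tends to

$$
\frac1{F!}\prod_{j=1}^F\Big(\sin\frac{a_{j+1}-a_j}2\Big)^{h-1}\;\sum_{j=1}^Fe^{2\pi i(j-1)\epsilon}\,\xi_{a_ja_{j+1}} .\tag{12}
$$

The product is non-zero. When $a_2\to a_1$, the first term of the sum is unbounded, while the others stay bounded because $F\ge3$. So (12) is non-zero for some choice of points, and $c_h\not\equiv0$.

It remains to remove the restriction on $h$. Put $x_j=\theta_{j+1}-\theta_j$. These variables range over the simplex $\Sigma=\{x_j\ge0,\ \sum x_j=2\pi\}$, which lies in an affine space of dimension $F-1$. Let $\Delta=\prod_j\sin(x_j/2)$. Inserting $f_j=e^{ir_j\theta}$ in (11) and integrating over $\theta_1$ gives

$$
c_h(r_1,\dots,r_F)=\int_\Sigma\Delta(x)^{h-2}\,E_{r_1\dots r_F}(x)\,dx .\tag{13}
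$$

The functions $E$ are analytic on the whole affine space and do not depend on $h$. On bounded sets, their derivatives of any fixed order are polynomially bounded in the $r_j$.

We now use the following theorem [12]. Let $u\ge0$, $u\not\equiv0$, and $v_1,\dots,v_k$ be real analytic functions on $\mathbb R^d$, and let $\chi$ be the characteristic function of the set where all $v_i\ge0$. Then $u^z\chi$ extends from $\operatorname{Re}z>0$ to a meromorphic family of distributions on $z\in\mathbb C$, whose poles on any bounded set have order at most $d$.

Take $u=\Delta^2$, $v_j=x_j$ and $z=(h-2)/2$. Near any $h_0\in\mathbb C$ we get

$$
c_h=\sum_{k\ge1-F}(h-h_0)^k\,c^{(k)} .\tag{14}
$$

Each $c^{(k)}$ is obtained by applying to $E$ a distribution supported in $\Sigma$. Such a distribution has finite order, so $c^{(k)}$ is polynomially bounded. The $c^{(k)}$ cannot all vanish, since $c_h\not\equiv0$ for $\operatorname{Re}h>2$. Let $c^{(k_0)}$ be the first which does not.

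Equation (7) holds for $c_h$ by analytic continuation. Its coefficient of $(h-h_0)^{k_0}$ says that $c^{(k_0)}$ solves (7) at $h=h_0$. We have thus found a non-zero, symmetric, tempered bracket for every $h_0$, which proves (A). Choosing $\operatorname{Re}h_0=\frac12$ gives supercharges in an irreducible unitary representation for every $F\ge3$.

&nbsp;

We now construct the massive representations of any tempered closed extension on $\mathcal C(h,\epsilon)$. Following Wigner's method, we begin in the rest frame, where $P_0=m$ and $P_{\pm1}=0$. By (3) we need operators $R(f)$, linear in $f$, whose $F$-th power is the number

$$
\beta(f)=m\,B(f,\dots,f)_0=\sum_\alpha b_\alpha\,f_{r_1}\cdots f_{r_F}.\tag{15}
$$

Here $\alpha=(r_1\ge r_2\ge\dots\ge r_F)$ runs over the sequences with zero sum and $c(\alpha)\ne0$. The coefficient $b_\alpha$ is $m\,c(\alpha)$ times the number of distinct rearrangements of $\alpha$. The form $\beta$ is non-zero, because the image of $B$ is a non-zero submodule of the irreducible vector representation.

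Put $|\alpha|=\max|r_j|$. There are at most $(2t+1)^{F-1}$ sequences with $|\alpha|\le t$. Temperedness gives $|b_\alpha|\le C(1+|\alpha|)^M$ for some $C$ and $M$.

A form in finitely many variables can be linearized by treating each monomial with a cyclic matrix and making the different terms $q$-commute [13]. We apply this method to the infinite sum (15). Two additional points need attention: the sum of operators must converge, and the helicity spectrum must be bounded below with finite multiplicities.

The decreasing order of the $r_j$ takes care of the spectrum. The partial sums $\sigma_a(\alpha)=r_1+\dots+r_a$ form a concave sequence with $\sigma_0=\sigma_F=0$. Hence $\sigma_a\ge\min(r_1,|r_F|)$ for $1\le a\le F-1$. Since the total sum is zero, $r_1\le(F-1)|r_F|$ and $|r_F|\le(F-1)r_1$. No $r_j$ vanishes, and we conclude that

$$
\sigma_a(\alpha)\ \ge\ \frac{|\alpha|}{F-1}\ >\ 0,\qquad 1\le a\le F-1 .\tag{16}
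$$

To each $\alpha$ we attach a space $W_\alpha$ with orthonormal basis $|0\rangle,\dots,|F-1\rangle$, and we give $|a\rangle$ the helicity $\sigma_a(\alpha)$. With $|F\rangle\equiv|0\rangle$, define

$$
Y_\alpha(f)\,|a-1\rangle=w_{\alpha,a}\,f_{r_a}\,|a\rangle\quad(1\le a\le F),\qquad Z_\alpha|a\rangle=q^a|a\rangle .\tag{17}
$$

The term containing $f_r$ changes the helicity by $r$, as it should. Convergence is obtained by choosing the weights

$$
w_{\alpha,a}=b_\alpha^{1/F}\Big(\frac{1+|r_a|}{\mu_\alpha}\Big)^N,\qquad
\mu_\alpha=\prod_{a=1}^F(1+|r_a|)^{1/F},\tag{18}
$$

with one fixed root $b_\alpha^{1/F}$ for each $\alpha$, and with $N>M+F(F-1)$. The product of the $F$ weights is $b_\alpha$, so

$$
Y_\alpha(f)^F=b_\alpha f_{r_1}\cdots f_{r_F},\qquad Z_\alpha Y_\alpha=qY_\alpha Z_\alpha,\qquad Z_\alpha^F=1 .\tag{19}
$$

Let $\|f\|_N=\sup_r(1+|r|)^N|f_r|$, which is finite for smooth $f$. The norm of $Y_\alpha(f)$ is the largest modulus of its entries, and $\mu_\alpha\ge(1+|\alpha|)^{1/F}$. Therefore

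$$
\sum_\alpha\|Y_\alpha(f)\|\ \le\ C^{1/F}\,\|f\|_N\sum_\alpha(1+|\alpha|)^{(M-N)/F}\ <\ \infty .\tag{20}
$$

Enumerate the sequences as $\alpha_1,\alpha_2,\dots$. Let $W$ be the Hilbert space with orthonormal basis $|a_1,a_2,\dots\rangle$, where $0\le a_n\le F-1$ and only finitely many $a_n$ are non-zero. The matrices labelled by $\alpha_n$ act on the $n$-th entry. We set

$$
R(f)=\sum_{n\ge1}Z_{\alpha_1}\cdots Z_{\alpha_{n-1}}\,Y_{\alpha_n}(f),\qquad
\Gamma=\prod_nZ_{\alpha_n},\qquad
j=\lambda+\sum_n\sigma_{a_n}(\alpha_n).\tag{21}
$$

By (20) the first series converges in norm, and $\|R(f)\|\le C'\|f\|_N$.

If $X$ is a term of this series and $X'$ a later one, then $X'X=qXX'$. For such operators $(X+X')^F=X^F+X'^F$, since the intermediate $q$-binomial coefficients vanish at a primitive $F$-th root of unity. Apply this inductively to the partial sums, use (19), and pass to the limit. We obtain the first of the relations

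$$
R(f)^F=\beta(f),\qquad
e^{i\varphi j}R(f)e^{-i\varphi j}=R(k_\varphi f),\qquad
\Gamma R(f)\Gamma^{-1}=qR(f).\tag{22}
$$

Here $k_\varphi\in G$ is the rotation, $(k_\varphi f)(\theta)=f(\theta+\varphi)$. The other two relations follow term by term from (17).

The helicity content of $W$ is given by the character

$$
\operatorname{tr}e^{-\tau j}=e^{-\tau\lambda}\prod_\alpha\Big(1+\sum_{a=1}^{F-1}e^{-\tau\sigma_a(\alpha)}\Big).\tag{23}
$$

By (16) and our count of the sequences, the logarithm of the product is at most

$$
(F-1)\sum_\alpha e^{-\tau|\alpha|/(F-1)}\le C_1\tau^{1-F}\qquad(0<\tau\le1).
$$

So every helicity has finite multiplicity. More precisely, taking $\tau=t^{-1/F}$, the number of states of helicity at most $\lambda+t$ is bounded by $\exp\big((1+C_1)\,t^{1-1/F}\big)$ for $t\ge1$. All the $\sigma_a$ are multiples of $1/F$. By (16), the lowest helicity $\lambda$ belongs only to $\Omega=|0,0,\dots\rangle$.

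We now replace $W$ by the closed subspace generated from $\Omega$ by the $R(f)$ and $R(f)^\dagger$. This subspace is stable under $e^{i\varphi j}$ and $\Gamma$, and (23) bounds its multiplicities.

To leave the rest frame, let $K=\{k_\varphi\}$, and let $\mathcal H$ be the space of functions $\Psi:G\to W$ which satisfy $\Psi(gk_\varphi)=e^{-i\varphi j}\Psi(g)$ and are square integrable on $G/K$. Define

$$
\begin{aligned}
(U(g_0)\Psi)(g)&=\Psi(g_0^{-1}g),\\
(P(\xi)\Psi)(g)&=m\,(g^{-1}\xi)_0\,\Psi(g),\\
(Q(f)\Psi)(g)&=R(g^{-1}f)\,\Psi(g),
\end{aligned}\tag{24}
$$

and let $\Gamma$ act pointwise. The first two lines give the usual unitary representation of the Poincaré group [4]. It is the sum, over the eigenvalues of $j$, of the representations of mass $m$ and positive energy with that helicity.

The second relation in (22) shows that $Q(f)$ respects the condition imposed on $\Psi$. The map $g\mapsto R(g^{-1}f)$ is smooth in norm. Hence the smooth $\Psi$ with support compact modulo $K$ form a dense domain, stable under $J$, $P$, $Q(f)$ and $Q(f)^\dagger$.

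On this domain $[P,Q(f)]=0$ and $U(g)Q(f)U(g)^{-1}=Q(gf)$. Differentiating the last relation gives (4). Finally, at the point $g$ the operator $Q(f)^F$ is multiplication by

$$
m\,B(g^{-1}f,\dots,g^{-1}f)_0=m\,\big(g^{-1}B(f,\dots,f)\big)_0 .
$$

This is (3). The conjugate relations follow by taking adjoints.

To prove irreducibility, consider a bounded operator commuting with the Poincaré group. By Mackey's theorem [14] it acts pointwise, through an operator $T$ on $W$ which commutes with $e^{i\varphi j}$. Since the helicity $\lambda$ occurs once, $T\Omega$ is a multiple of $\Omega$. If the operator also commutes with the charges and their adjoints, then $T$ commutes with all $R(f)$ and $R(f)^\dagger$. As $\Omega$ is cyclic, $T$ is a scalar. This proves (B).

These representations have three further properties.

1. *They connect anyons of different statistics.* When $\beta(f)\ne0$, the operator $R(f)$ is invertible, and it multiplies the eigenvalue of $e^{2\pi ij}$ by $e^{2\pi i\epsilon}$. For $\epsilon=-1/F$, all $F$ phases $e^{2\pi i(\lambda+a/F)}$ therefore occur, with isomorphic eigenspaces.

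2. *They can be composed.* The two terms of $Q(f)\otimes1+\Gamma\otimes Q(f)$ $q$-commute. This operator thus satisfies (3) with the total momentum of the two particles.

3. *They generalize those of* [5]. Keep only the charges with $r\ge-1/F$, as is done there. The only sequence with zero sum is then $(1-\frac1F,-\frac1F,\dots,-\frac1F)$. The single block (17) has helicities $\lambda,\lambda+\frac1F,\dots,\lambda+\frac{F-1}F$, and its matrices are those of [5] up to a rescaling of the basis and of the charges. For the algebra (8), this block is one factor of the infinite product (21), and the other factors account for all the remaining brackets.

&nbsp;

One may ask whether a better choice would give a finite multiplet. We now show that it cannot. The argument uses neither unitarity nor temperedness, and $V$ may be any module with helicities in $\mathbb Z+\epsilon$, $2\epsilon\notin\mathbb Z$.

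Regard a momentum $p$ as a linear form on the translations, and put

$$
\mathcal N_p=\{f\in V:\ p\big(B(f,f_2,\dots,f_F)\big)=0\ \text{ for all } f_2,\dots,f_F\}.\tag{25}
$$

Suppose that the charges act by operators $R(f)$ on a non-zero space of states of momentum $p\ne0$. The polarized form of (3) gives $\ker R\subset\mathcal N_p$. Assume that $\ker R$ has finite codimension in $V$, as it must if the space of states is finite-dimensional.

The forms $p'$ for which $\mathcal N_{p'}$ has finite codimension make up a vector space, and it contains $p$. This space is Lorentz invariant, because (2) gives

$$
\mathcal N_{p'\circ J}\ \supset\ \{f\in\mathcal N_{p'}:\ Jf\in\mathcal N_{p'}\}.
$$

Since the vector representation is irreducible, the space contains every form. The intersection $\mathcal N$ of all the $\mathcal N_{p'}$ is the intersection of three of them, so it has finite codimension. It is a submodule by (2), and it is different from $V$ because $B\ne0$.

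Then $V/\mathcal N$ is a non-zero finite-dimensional Lorentz module with helicities in $\mathbb Z+\epsilon$. This is impossible, since finite-dimensional modules have only integer or half-integer helicities. We have proved (C), for massive and massless states alike.

For $V=\mathcal C(h,\epsilon)$ the argument gives more. If the rest-frame helicities of a massive multiplet lay in a bounded interval, all but finitely many $Q_r$ would act as zero, and $\ker R$ would again have finite codimension. A spectrum bounded on one side, as in (B), is thus the most one can ask for.

Closure on the Poincaré algebra, fractional spin of the charges, and finiteness of the multiplets are therefore incompatible. Ordinary supersymmetry has the first and third properties, the algebra of [5] has the last two, and the present algebras have the first two.

&nbsp;

The algebra (8) has an analogue in every dimension. Its bracket can be written

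$$
\frac1{2\pi}\int_0^{2\pi}f_1\cdots f_F\,\big(2P_0-e^{-i\theta}P_1-e^{i\theta}P_{-1}\big)\,d\theta ,
$$

and the expression in parentheses is the component of the momentum along a null vector. For $D\ge4$ and $F\ge3$, let $V$ be the space of smooth functions on the forward light cone which are homogeneous of degree $-(D-1)/F$. Define

$$
\{Q(f_1),\dots,Q(f_F)\}=\int_{S^{D-2}}f_1(k)\cdots f_F(k)\;k\!\cdot\!P\;d\mathbf n,\qquad k=(1,\mathbf n).\tag{26}
$$

Charges labelled by the celestial sphere, with a quadratic bracket, appear in [15].

The integrand of (26) is homogeneous of degree $-(D-2)$, so the integral over the sphere is Lorentz covariant. It is non-zero, as is seen by taking $f_j=1$ on the sphere. Hence (26) is a closed extension. The representation on functions of degree $-d$ is irreducible and unitarizable for $0<d<D-2$ [16], and $d=(D-1)/F$ lies in this range. These charges have integer spin.

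To represent (26), fix a forward timelike or null momentum $p$. Expand $f$ in orthonormal spherical harmonics, numbered by increasing degree. The form $\int f^F\,k\cdot p\,d\mathbf n$ is then a sum of monomials, as in (15), with polynomially bounded coefficients. The number of monomials with indices at most $t$ grows polynomially, and the coefficients of a smooth $f$ decrease rapidly.

Formulae (17)–(21), with $N$ large enough and no helicities assigned, therefore give bounded operators $R(f)$ on a Hilbert space $W$ whose $F$-th power is this form. Let $G$ now be the Lorentz group in dimension $D$. On $L^2(G,W)$, let $U$, $Q$ and $\Gamma$ act as before, and let the momentum at the point $g$ be $gp$. The verification following (24) applies unchanged, with no condition on the little group. We obtain unitary representations of positive energy and mass squared $p^2\geq0$, which are in general reducible.

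The same argument applies in three dimensions, with $p$ null and the form $p(B(f,\dots,f))$. It gives massless unitary representations of all the tempered extensions in (A).

&nbsp;

To summarize, anyonic supercharges can close on the Poincaré algebra without any additional bosonic generator. For irreducible charges this happens exactly when their helicities are multiples of $1/F$ and are unbounded in both directions. The resulting algebras act unitarily on towers of anyons of equal mass, with a unique lowest state, and the towers cannot be truncated.

Several questions remain open. We have classified the modules which admit a closed bracket, but not the brackets on a given module, nor all the unitary representations. Since no relation links $Q$ to $Q^\dagger$, positivity of the energy is a property of the representations constructed here, and is not implied by the algebra. Finally, our results are kinematical. By (C), a theory with one of these anyonic symmetries has infinitely many states of the same mass, and so lies outside the finiteness hypothesis of [1, 2]. Whether such a theory can be local and interacting is not decided here.

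&nbsp;
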